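\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{stmaryrd}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\Haus}{\mathcal{H}}
\newcommand*{\AG}{\mathcal{AG}}
\newcommand*{\Grass}{\operatorname{Gr}_2^+(\R^4)}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\vol}{\mathrm{vol}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\weakto}{\rightharpoonup}
\newcommand*{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\spt}{spt}
\DeclarePairedDelimiter\DBrack{\llbracket}{\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
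\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of compactness for almost minimizers of the Gauss map area in $\Sph^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orriols and Rivi\`ere showed that the Gauss map of a closed oriented surface of genus $g$ in $\Sph^3$ has area at least $4\pi(1+g)$, and that a minimizing sequence of embeddings subconverges to a round sphere while its Gauss maps break into one positive and $g$ negative bubbles. We give a short, self-contained proof. An explicit pointwise splitting of the area element separates the two kinds of bubbles. The positive one is then identified by Fatou's lemma, and the negative ones by Stokes' theorem and the integrality of winding numbers.

As a by-product, we show that the convergence of the cycles carried by the Gauss maps does not require embeddedness.
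\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface of genus $g$. By a theorem of Chern and Lashof \cite{CL}, the unit normal of an immersion of $\Sigma$ into $\R^3$ sweeps out an area $\int|K|\ge4\pi(1+g)$. Following Willmore \cite{Wil}, one can see this by writing $|K|=K^++K^-$. The maxima of the height functions force $\int K^+\ge4\pi$, and Gauss--Bonnet then gives $\int K^-\ge4\pi g$.

Orriols and Rivi\`ere \cite{OR} studied the corresponding problem for a smooth immersion $\phi:\Sigma\to\Sph^3$, with unit normal $\nu$ and principal curvatures $\kappa_1,\kappa_2$. Here the Gauss map is $G=\phi\wedge\nu$, with values in the Grassmannian $\Grass\subset\bigwedge^2\R^4$ of oriented planes, and its area is
\[
  \AG(\phi):=\Area(G)=\mu(\Sigma),\qquad \mu:=\sqrt{(1+\kappa_1^2)(1+\kappa_2^2)}\,\dvol_\phi .
\]
The purpose of this paper is to show that $\mu$ has a splitting which works as well as $K^++K^-$ does in $\R^3$, and that it leads to an elementary proof of their main theorem.

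A \emph{round sphere} is a set $S=S_r(p):=\{v\in\Sph^3:\dist(v,p)=r\}$ with $0\le r\le\pi$. It is \emph{degenerate} if it is a point. We write $\gamma_S$ for the uniform measure of mass $4\pi$ on $S$. The Gauss image of a nondegenerate sphere with center $p$ is
\[
  \Gamma_p:=\{p\wedge z: z\in\Sph^3\cap p^\perp\}.
\]
In quaternionic notation, the standard isometry $I:\Grass\to\Sph^2(1/\sqrt2)\times\Sph^2(1/\sqrt2)$ is $I(a\wedge b)=\frac1{\sqrt2}(b\bar a,\bar ab)$. It takes $\Gamma_p$ to the graph of the rotation $R_p(c)=\bar pcp$. We orient this graph, and hence $\Gamma_p$, by the projection to the first factor.

\subsection{Main results}
We begin with the lower bound of \cite[Theorem 1.1]{OR}. Our proof comes with a stability estimate whose constant does not depend on the genus.

\begin{thm}\label{thm:bound}
For every immersion $\phi:\Sigma\to\Sph^3$ the deficit $\delta:=\AG(\phi)-4\pi(1+g)$ is nonnegative, and $\phi(\Sigma)$ lies within distance $(3\delta/2)^{1/3}$ of a possibly degenerate round sphere. The deficit vanishes exactly when $\phi$ is a diffeomorphism onto a round sphere.
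\end{thm}

The constant $4\pi(1+g)$ is sharp by the examples in \cite[Section 4]{OR}, which we shall not need. Our main goal is to prove the following statement, which is \cite[Theorem 1.3]{OR}. Objects associated with $\phi_j$ carry the index $j$, and the varifold $\mathbf v(G_j(\Sigma))$ is counted with multiplicity.

\begin{thm}[Orriols--Rivi\`ere]\label{thm:main}
Let $\phi_j:\Sigma\to\Sph^3$ be smooth immersions with $\AG(\phi_j)\to4\pi(1+g)$. Along a subsequence, $\dist(\phi_j(\cdot),S)\to0$ uniformly for some possibly degenerate round sphere $S=S_r(p_0)$.

If the $\phi_j$ are embeddings, the subsequence can be chosen so that $\phi_j(\Sigma)\to S$ in the Hausdorff distance and, for some $p_1,\dots,p_g\in S$,
\begin{align}
  (G_j)_\#\DBrack{\Sigma}&\weakto\DBrack{\Gamma_{p_0}}-\sum_{k=1}^g\DBrack{\Gamma_{p_k}} &&\text{as integral cycles,}\label{eq:cycles}\\
  \mathbf v(G_j(\Sigma))&\weakto\mathbf v(\Gamma_{p_0})+\sum_{k=1}^g\mathbf v(\Gamma_{p_k}) &&\text{as varifolds,}\label{eq:varifolds}\\
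  \gamma_j:=(\phi_j)_\#\mu_j&\weakto\gamma_S+4\pi\sum_{k=1}^g\delta_{p_k} &&\text{as measures on }\Sph^3.\label{eq:measures}
\end{align}
Equivalently to \eqref{eq:cycles}, $(I\circ G_j)_\#\DBrack{\Sigma}\weakto\DBrack{\graph(R_{p_0})}-\sum_{k=1}^g\DBrack{\graph(R_{p_k})}$.
\end{thm}

We also recover the Legendrian refinement \cite[Theorem 5.1]{OR}; see Theorem~\ref{thm:legendrian}.

In his min-max approach to the Willmore conjecture \cite{Riv}, Rivi\`ere conjectured that \eqref{eq:cycles} holds for all minimizing sequences of immersions (see \cite[Section 1.3]{OR}). This was left open in \cite{OR}. A supplementary argument, not used for Theorem~\ref{thm:main}, confirms it.

\begin{thm}\label{thm:immersed}
The Hausdorff convergence, \eqref{eq:cycles} and \eqref{eq:measures} in Theorem~\ref{thm:main} hold without the embeddedness assumption. So does \eqref{eq:varifolds} if the Hausdorff limit $S$ is nondegenerate.
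\end{thm}

For immersions collapsing to a point \eqref{eq:varifolds} can fail \cite[Remark 1.4]{OR}.

\subsection{Main ideas of the proof}
Let $K=1+\kappa_1\kappa_2$ be the Gauss curvature and set
\begin{equation}\label{eq:split}
  \mu^\pm:=\tfrac12\left(\mu\pm K\dvol_\phi\right).
\end{equation}
These are nonnegative measures, of masses $4\pi+\delta/2$ and $4\pi g+\delta/2$. The key observation is that the Jacobian of the normal exponential map is exactly
\[
  \sin^2(\beta-t)\,\dd\mu^+\dd t-\cos^2(\beta-t)\,\dd\mu^-\dd t
\]
for an angle $\beta=\beta(x)$. The minimizing normal segments therefore sweep out a volume of at most $\frac\pi2\mu^+(\Sigma)=2\pi^2+\frac\pi4\delta$. Since they cover $\Sph^3$, we get $\delta\ge0$. When $\delta\to0$ there is no room to spare: $\mu^+$-most segments have length almost $\pi$, and $\mu^+$ is distributed as on a round sphere.

It also follows that, where $\mu^-$ lives, the lift $(\phi,\nu)$ is almost tangent to the fibers of the unit tangent bundle of $\Sph^3$. By Stokes' theorem the limit of $\mu^-$ is then a superposition of whole fibers. Their weights are limits of winding numbers, hence integers.

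\subsection{Relation to earlier work}
The proof in \cite{OR} constructs a splitting of the \emph{cycle} for each $j$, by means of auxiliary convex bodies and their normal cycles. It then applies the Federer--Fleming compactness theorem, a calibration, the regularity of holomorphic cycles, a slicing argument and Reshetnyak's theorem. Since we only split the \emph{measure}, all these steps disappear, and the Chern--Lashof inequality is not needed either. Our tools are the area formula, the theorems of Gauss--Bonnet, Stokes and Jordan--Brouwer, weak compactness of measures, and the compact embedding of $BV$ in $L^1$.

Several ingredients are taken from \cite{OR} and reproved here: the focal angles and cut distances, the covering of $\Sph^3$ by minimizing normal segments, the two tangent balls that trap the surface, and the use of the Legendrian lift. Volume estimates through the normal exponential map go back to Heintze--Karcher \cite{HK} and Montiel--Ros \cite{MR}, and Ros \cite{Ros} compared the same Jacobian with the Willmore integrand. The splitting \eqref{eq:split} is analogous to that of the energy of a map into holomorphic and antiholomorphic parts \cite{EW}. Passing to the limit through nearest points is in the spirit of Federer \cite{Fed}. Finally, Lemma~\ref{lem:winding} is the classical and elementary codimension one case of the closure theorem of \cite{FF}.

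\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:area} and Theorem~\ref{thm:main} in Section~\ref{sec:compactness}. Section~\ref{sec:immersed} contains the extension to immersions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Stiefel manifold and round spheres}
Let $V:=\{(a,b)\in\Sph^3\times\Sph^3:a\perp b\}\subset\R^8$, with the projections $\Pi(a,b):=a$ and $P(a,b):=a\wedge b$. For $(a,b)\in V$, a unit vector $e\perp a,b$ and $s\in[0,\pi]$ put
\[
  e^s:=(e\sin s,\,-e\cos s)\in T_{(a,b)}V,\qquad\text{so that}\qquad \dd P(e^s)=e\wedge(a\cos s+b\sin s).
\]
If $(a,b,e_1,e_2)$ is a positive orthonormal basis of $\R^4$, then $e_1^s,e_2^{s'}$ are orthonormal for all $s,s'$, and so are their images under $\dd P$. The unit $2$-vector
\[
  \tau_s(a,b):=e_1^s\wedge e_2^s
\]
does not depend on the choice of $e_1,e_2$ and is continuous on $V$.

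For $p\in\Sph^3$ and $r\in[0,\pi]$ consider $L_{p,r}:=\{(a,b)\in V:a\cos r+b\sin r=p\}$. It is parametrized by
\[
  \lambda_{p,r}(z):=(p\cos r+z\sin r,\ p\sin r-z\cos r),\qquad z\in\Sph^3\cap p^\perp .
\]
Since $\dd\lambda_{p,r}(e)=e^r$, this is an isometric copy of the unit $2$-sphere, and we orient it by $\tau_r$. Clearly
\begin{equation}\label{eq:proj}
  \Pi_\#(\Haus^2\res L_{p,r})=\gamma_{S_r(p)}.
\end{equation}
Moreover $P(\lambda_{p,r}(z))=z\wedge p$. Thus $P$ maps $L_{p,r}$ isometrically onto $\Gamma_p$, and the orientation it induces does not depend on $r$.

Identify $\R^4$ with the quaternions and $\R^3$ with the imaginary ones, and let $n(a,b):=b\bar a$. Then $(\Pi,n):V\to\Sph^3\times\Sph^2$ is a diffeomorphism, and $n$ maps each fiber $L_{a,0}=\Pi^{-1}(a)$ isometrically onto $\Sph^2$. It preserves the orientation at $(\mathbf 1,\mathbf i)$, where $\tau_0=(0,\mathbf j)\wedge(0,\mathbf k)$, and therefore everywhere. As $n/\sqrt2$ is the first component of $I\circ P$, the isometries $P:L_{p,r}\to\Gamma_p$ preserve the orientation too.

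\subsection{Splitting the area of the Gauss map}
Let $\phi:\Sigma\to\Sph^3$ be an immersion, with $\nu$ chosen so that $(\phi,\nu,e_1,e_2)$ is positive whenever $(e_1,e_2)$ is a positive tangent frame. Its \emph{Legendrian lift} is $\Lambda:=(\phi,\nu):\Sigma\to V$, and $G=P\circ\Lambda$. Write
\[
  \kappa_i=\cot\theta_i,\qquad 0<\theta_1\le\theta_2<\pi,\qquad \alpha:=\frac{\theta_2-\theta_1}2,\qquad\beta:=\frac{\theta_1+\theta_2}2 .
\]
In a positive orthonormal principal frame we have $\dd\nu(e_i)=-\kappa_ie_i$, that is, $\dd\Lambda(e_i)=e_i^{\theta_i}/\sin\theta_i$. Hence $\Lambda$ and $G$ both have area measure $\mu=\dvol_\phi/(\sin\theta_1\sin\theta_2)$, and the oriented tangent plane of $\Lambda$ is
\[
  \xi:=e_1^{\theta_1}\wedge e_2^{\theta_2}.
\]
Since $K\dvol_\phi=(1+\cot\theta_1\cot\theta_2)\dvol_\phi=\cos(2\alpha)\,\mu$, the measures \eqref{eq:split} are
\[
  \mu^+=\cos^2\!\alpha\;\mu,\qquad \mu^-=\sin^2\!\alpha\;\mu .
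\]
With $\delta=\mu(\Sigma)-4\pi(1+g)$, the Gauss--Bonnet formula $\int K\dvol_\phi=4\pi(1-g)$ gives
\begin{equation}\label{eq:masses}
  \mu^+(\Sigma)=4\pi+\frac\delta2,\qquad \mu^-(\Sigma)=4\pi g+\frac\delta2 .
\end{equation}

\section{Area of Gauss maps and normal geodesics}\label{sec:area}

Let $F(x,t):=\phi(x)\cos t+\nu(x)\sin t$ and consider the compact set
\[
  E:=\{(x,t)\in\Sigma\times[-\pi,\pi]:\dist(F(x,t),\phi(\Sigma))=|t|\}.
\]
A shortest geodesic from a point to $\phi(\Sigma)$ arrives orthogonally, so $F(E)=\Sph^3$. By the triangle inequality, the slice of $E$ over $x$ is an interval $[-t^-(x),t^+(x)]$ containing $0$. The functions $t^\pm$ are upper semicontinuous. Define
\[
  w:=\pi-t^+-t^-,\qquad q^\pm(x):=F(x,\pm t^\pm(x)),
\]
and let $B^\pm(x)$ be the open ball, possibly empty, with center $q^\pm(x)$ and radius $t^\pm(x)$. By definition these balls do not meet $\phi(\Sigma)$.

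\begin{lemma}\label{lem:cut}
At every $x\in\Sigma$ we have
\begin{equation}\label{eq:focal}
  t^+\le\theta_1\le\theta_2\le\pi-t^-=t^++w,\qquad\text{and in particular}\qquad 0\le2\alpha\le w\le\pi .
\end{equation}
Moreover $\dist(q^+,-q^-)=w$ and
\begin{equation}\label{eq:shell}
  t^+\le\dist(v,q^+)\le t^++2w\qquad\text{for all }v\in\phi(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
If $(x,t)\in E$, the function $\langle\phi(\cdot),F(x,t)\rangle$ is maximal at $x$. Its Hessian there has the eigenvalues $\kappa_i\sin t-\cos t=-\sin(\theta_i-t)/\sin\theta_i$. Thus $\sin(\theta_i-t)\ge0$ on $[-t^-,t^+]$. This interval contains $0$, so it lies in $[\theta_i-\pi,\theta_i]$, which is \eqref{eq:focal}.

The point $-q^-=F(x,\pi-t^-)$ is at distance $w$ from $q^+$. A point $v\in\phi(\Sigma)$ lies outside both balls $B^\pm(x)$, and so
\[
  t^+\le\dist(v,q^+)\le w+\dist(v,-q^-)\le w+\pi-t^-=t^++2w.\qedhere
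\]
\end{proof}

The next inequality drives the whole paper.

\begin{prop}\label{prop:key}
For every Borel function $h\ge0$ on $E$,
\begin{equation}\label{eq:key}
  \int_{\Sph^3}\sum_{(x,t)\in E\cap F^{-1}(v)}h(x,t)\,\dd v\le\int_\Sigma\int_{-t^-}^{t^+}h(x,t)\sin^2(\beta-t)\,\dd t\,\dd\mu^+(x).
\end{equation}
The sum on the left is never empty, and at every point of $\Sigma$
\begin{equation}\label{eq:inner}
  \int_{-t^-}^{t^+}\sin^2(\beta-t)\,\dd t\le\frac\pi2-\frac{w^3}{24}.
\end{equation}
\end{prop}

\begin{proof}
The vectors $\dd F(e_i)=e_i\sin(\theta_i-t)/\sin\theta_i$ and the unit vector $\partial_tF$ are mutually orthogonal. Hence the Jacobian of $F$ with respect to $\dd\mu\,\dd t$ is $|J|$, where
\begin{equation}\label{eq:jacobian}
  J:=\sin(\theta_1-t)\sin(\theta_2-t)=\cos^2\!\alpha\,\sin^2(\beta-t)-\sin^2\!\alpha\,\cos^2(\beta-t).
\end{equation}
By \eqref{eq:focal} we have $J\ge0$ on $E$. So $|J|\le\cos^2\!\alpha\,\sin^2(\beta-t)$ there, and \eqref{eq:key} follows from the area formula. The sum is nonempty because $F(E)=\Sph^3$.

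For $\ell=\pi-w\in[0,\pi]$ and any $s$,
\[
  \int_s^{s+\ell}\sin^2t\,\dd t=\frac{\ell-\sin\ell\,\cos(2s+\ell)}2\le\frac{\ell+\sin\ell}2=\frac\pi2-\frac{w-\sin w}2 .
\]
Finally $w-\sin w\ge w^3/6-w^5/120\ge w^3/12$, since $w^2\le\pi^2<10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Taking $h=1$ and using \eqref{eq:masses}, we get $2\pi^2\le\frac\pi2(4\pi+\frac\delta2)-\frac1{24}\int w^3\,\dd\mu^+$, that is,
\begin{equation}\label{eq:deficit}
  \int_\Sigma w^3\,\dd\mu^+\le6\pi\delta .
\end{equation}
Thus $\delta\ge0$ and $\mu^+(\Sigma)\ge4\pi$, so there is a point at which $w^3\le3\delta/2$. By \eqref{eq:shell} at that point, $\phi(\Sigma)$ is within distance $w$ of $S_{t^++w}(q^+)$.

If $\delta=0$, then $\phi$ immerses $\Sigma$ into a round sphere, so it is a covering map and hence a diffeomorphism. Conversely, if $\phi$ is a diffeomorphism onto a round sphere, then $g=0$ and $\Lambda$ parametrizes some $L_{p,r}$, which has area $4\pi$.
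\end{proof}

\begin{rmk}
By \eqref{eq:jacobian}, $\int_0^{2\pi}|J|\,\dd t\le\pi\cos^2\alpha+\pi\sin^2\alpha=\pi$, with equality exactly at umbilic points. Integrating against $\mu$, the total absolute curvature of $\phi$ in $\R^4$ is at most $\pi\AG(\phi)$, with equality only for round spheres. This is the other inequality in \cite[Theorem 1.1]{OR}.
\end{rmk}

\section{Compactness for minimizing sequences}\label{sec:compactness}

We shall prove that the Legendrian lifts converge as oriented varifolds. This single statement contains \eqref{eq:cycles}, \eqref{eq:varifolds} and \eqref{eq:measures}.

\begin{thm}\label{thm:legendrian}
Let $\phi_j:\Sigma\to\Sph^3$ be embeddings with $\AG(\phi_j)\to4\pi(1+g)$. Along a subsequence, $\phi_j(\Sigma)$ converges in the Hausdorff distance to some $S=S_r(p_0)$, and there are $p_1,\dots,p_g\in S$ such that
\begin{equation}\label{eq:master}
  \int_\Sigma\Phi(\xi_j)\,\dd\mu_j\longrightarrow\int_{L_{p_0,r}}\Phi(\tau_r)\,\dd\Haus^2+\sum_{k=1}^g\int_{L_{p_k,0}}\Phi(-\tau_0)\,\dd\Haus^2
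\end{equation}
for every continuous function $\Phi$ on the bundle $\bigwedge^2TV$.
\end{thm}

\begin{rmk}
Taking for $\Phi$ a $2$-form, we see that $(\Lambda_j)_\#\DBrack{\Sigma}=N_j^+-N_j^-$ with integral cycles $N_j^+:=\DBrack{L_{p_0,r}}$ and $N_j^-\weakto\sum_k\DBrack{L_{p_k,0}}$. Taking for $\Phi$ a function on $V$, we get the convergence of the mass measures. These are the assertions of \cite[Theorem 5.1]{OR}.
\end{rmk}

\subsection{Convergence to a round sphere}\label{sec:sphere}
For the moment let $\phi_j$ be immersions with $\AG(\phi_j)\to4\pi(1+g)$. By \eqref{eq:masses}, \eqref{eq:deficit} and H\"older's inequality,
\begin{equation}\label{eq:wsmall}
  \int_\Sigma w_j\,\dd\mu_j^+\longrightarrow0 .
\end{equation}
Choose $x_j\in\Sigma$ with $w_j(x_j)\to0$, and pass to a subsequence along which
\[
  q_j^+(x_j)\to p_0,\qquad t_j^+(x_j)\to r\in[0,\pi],\qquad(\Lambda_j)_\#\mu_j^\pm\weakto m^\pm\quad\text{as measures on }V.
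\]
Then $q_j^-(x_j)\to-p_0$ and $t_j^-(x_j)\to\pi-r$. Put $S:=S_r(p_0)$ and $L:=L_{p_0,r}$. By \eqref{eq:shell},
\begin{equation}\label{eq:uniform}
  \dist(\phi_j(\cdot),S)\to0\quad\text{uniformly}.
\end{equation}
In particular $m^\pm$ are supported in $\Pi^{-1}(S)$. By \eqref{eq:masses}, $m^+(V)=4\pi$ and $m^-(V)=4\pi g$.

For the rest of this section the $\phi_j$ are embeddings. Let $\Omega_j^\pm$ be the component of $\Sph^3\setminus\phi_j(\Sigma)$ into which $\pm\nu_j$ points. The ball $B_j^\pm(x)$ is connected, misses the surface, and contains $F_j(x,\pm t)$ for $0<t\le t_j^\pm(x)$. Therefore
\begin{equation}\label{eq:sides}
  F_j(x,\pm t)\in B_j^\pm(x)\subset\Omega_j^\pm\qquad\text{for }x\in\Sigma,\quad 0<t\le t_j^\pm(x).
\end{equation}
This is the only way in which embeddedness enters.

\begin{lemma}\label{lem:hausdorff}
A point $v$ with $\dist(v,p_0)<r$ lies in $\Omega_j^+$ for large $j$, and a point with $\dist(v,p_0)>r$ lies in $\Omega_j^-$ for large $j$. Moreover $\phi_j(\Sigma)\to S$ in the Hausdorff distance.
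\end{lemma}

\begin{proof}
Such a point eventually belongs to $B_j^+(x_j)$, respectively $B_j^-(x_j)$, so \eqref{eq:sides} gives the first claim. If $S$ is a point, the second claim is \eqref{eq:uniform}. Otherwise every ball centered on $S$ eventually meets both $\Omega_j^+$ and $\Omega_j^-$, and hence meets $\phi_j(\Sigma)$. We conclude by \eqref{eq:uniform} and the compactness of $S$.
\end{proof}

\subsection{The positive bubble}

\begin{lemma}\label{lem:positive}
$m^+=\Haus^2\res L$.
\end{lemma}

\begin{proof}
Almost every $v\in\Sph^3$ has the form $v=p_0\cos s+z\sin s$ with $z\in\Sph^3\cap p_0^\perp$ and $s\in(0,\pi)\setminus\{r\}$. Fix such a point and let $(a,b):=\lambda_{p_0,r}(z)$. Then $a$ is the unique point of $S$ nearest to $v$, and
\[
  v=a\cos(r-s)+b\sin(r-s),\qquad 0<|r-s|<\pi .
\]
Take any $(y_j,t_j)\in E_j$ with $F_j(y_j,t_j)=v$. Since $\phi_j(y_j)$ is a point of $\phi_j(\Sigma)$ nearest to $v$, the Hausdorff convergence gives $\phi_j(y_j)\to a$ and $|t_j|\to|r-s|$. By \eqref{eq:sides} and Lemma~\ref{lem:hausdorff}, $t_j$ eventually has the sign of $r-s$. Hence $t_j\to r-s$ and
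\[
  \nu_j(y_j)=\frac{v-\phi_j(y_j)\cos t_j}{\sin t_j}\longrightarrow b .
\]
Thus $\Lambda_j(y_j)\to\lambda_{p_0,r}(z)$, whether or not $S$ is degenerate.

Now let $f\ge0$ be continuous on $V$ and apply Proposition~\ref{prop:key} with $h(x,t)=f(\Lambda_j(x))$. By Fatou's lemma,
\[
  \frac\pi2\int_Vf\,\dd m^+\ge\int_0^\pi\int_{\Sph^3\cap p_0^\perp}f(\lambda_{p_0,r}(z))\,\sin^2s\,\dd z\,\dd s=\frac\pi2\int_Lf\,\dd\Haus^2 .
\]
So $m^+\ge\Haus^2\res L$, and both measures have mass $4\pi$.
\end{proof}

\subsection{Convergence of the tangent planes}

\begin{lemma}\label{lem:planes}
We have
\[
  \text{\textup{(i)}}\quad\int_\Sigma|\xi_j-\tau_r\circ\Lambda_j|\,\dd\mu_j^+\to0,\qquad\qquad
  \text{\textup{(ii)}}\quad\int_\Sigma|\xi_j+\tau_0\circ\Lambda_j|^2\,\dd\mu_j^-\to0 .
\]
Part \textup{(ii)} holds for immersions as well.
\end{lemma}

\begin{proof}
We omit the index $j$ from functions on $\Sigma$, and use that $|e^s-e^{s'}|\le|s-s'|$.

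(i) By \eqref{eq:sides} the balls $B^+(x)$ and $B^-(y)$ are disjoint, so $t^+(x)+t^-(y)\le\pi$ for all $x,y\in\Sigma$. Together with \eqref{eq:focal} this gives
\[
  t^+(x_j)-w(x)\le t^+(x)\le\theta_i(x)\le t^+(x)+w(x)\le\pi-t^-(x_j)+w(x).
\]
Both $t^+(x_j)$ and $\pi-t^-(x_j)$ tend to $r$. Hence $|\xi-\tau_r\circ\Lambda|\le|\theta_1-r|+|\theta_2-r|\le2w+o(1)$ uniformly on $\Sigma$, and \eqref{eq:wsmall} applies.

(ii) Since $-\tau_0=e_1^0\wedge e_2^\pi$, we have $|\xi+\tau_0\circ\Lambda|\le\theta_1+(\pi-\theta_2)=\pi-2\alpha\le\pi\cos\alpha$. On the other hand, by \eqref{eq:focal} and \eqref{eq:wsmall},
\[
  \int_\Sigma\cos^2\!\alpha\,\dd\mu_j^-=\int_\Sigma\sin^2\!\alpha\,\dd\mu_j^+\le\int_\Sigma w\,\dd\mu_j^+\longrightarrow0.\qedhere
\]
\end{proof}

A continuous function $\Phi$ on $\bigwedge^2TV$ is bounded and uniformly continuous on unit $2$-vectors. As $\mu_j=\mu_j^++\mu_j^-$, the last two lemmas give
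\begin{equation}\label{eq:limit}
  \int_\Sigma\Phi(\xi_j)\,\dd\mu_j\longrightarrow\int_L\Phi(\tau_r)\,\dd\Haus^2+\int_V\Phi(-\tau_0)\,\dd m^- .
\end{equation}

\subsection{The negative bubbles}
It remains to identify $m^-$. We use the following standard fact: a sequence of functions in $BV(\R^3)$ that vanish outside a fixed ball and have bounded total variations has a subsequence converging in $L^1$. This is \cite[Theorem 3.23]{AFP} combined with the Poincar\'e inequality.

\begin{lemma}\label{lem:winding}
Let $M$ be a closed oriented surface, possibly disconnected, and let $u_j:M\to V$ be smooth maps of bounded area such that $\int_Mu_j^*\omega$ has a limit $T(\omega)$ for every smooth $2$-form $\omega$ on $V$. Then for every smooth $\Psi:V\to\R^3$ there is a compactly supported $W\in L^1(\R^3;\Z)$ with
\[
  T(\Psi^*\omega)=\int_{\R^3}W\,\dd\omega\qquad\text{for every smooth $2$-form $\omega$ on }\R^3 .
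\]
\end{lemma}

\begin{proof}
Let $W_j(y)$ be the winding number of $\Psi\circ u_j$ around $y$, that is, the signed number of preimages of $y$ under the cone map $(s,x)\in[0,1]\times M\mapsto s\,\Psi(u_j(x))$. It vanishes outside a fixed ball. By the area formula and Stokes' theorem, $W_j$ is integrable and
\[
  \int_{\R^3}W_j\,\dd\omega=\int_Mu_j^*\Psi^*\omega .
\]
The right hand side is at most $C\sup|\omega|$ with $C$ independent of $j$, so the total variations of the $W_j$ are bounded. A subsequence converges in $L^1$, and its limit $W$ is again integer valued.
\end{proof}

\begin{lemma}\label{lem:negative}
There are $p_1,\dots,p_g\in S$ such that $m^-=\sum_{k=1}^g\Haus^2\res L_{p_k,0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:limit}, for every smooth $2$-form $\omega$ on $V$,
\begin{equation}\label{eq:T}
  T(\omega):=\int_V\langle\omega,\tau_0\rangle\,\dd m^-=\lim_{j\to\infty}\left(\int_L\omega-\int_\Sigma\Lambda_j^*\omega\right).
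\end{equation}
Let $\sigma:=\frac1{4\pi}\Pi_\#m^-$, a measure of mass $g$ supported in $S$.

\smallskip
\noindent\underline{Step 1.} \emph{The measure $m^-$ is uniform on the fibers.}
Let $f\in C^\infty(\Sph^3)$ and let $h\in C^\infty(\Sph^2)$ have mean zero, so that $h\,\vol_{\Sph^2}=\dd\eta$ for a $1$-form $\eta$. By \eqref{eq:T} and Stokes' theorem, $T$ vanishes on exact forms. Since $\tau_0$ is tangent to the fibers, on which $f\circ\Pi$ is constant and $n$ is an orientation preserving isometry,
\[
  0=T\big(\dd((f\circ\Pi)\,n^*\eta)\big)=\int_V(f\circ\Pi)\,(h\circ n)\,\dd m^- .
\]
Subtracting the mean from an arbitrary smooth $h$, we obtain $\int(f\circ\Pi)(h\circ n)\,\dd m^-=\int f\,\dd\sigma\int h\,\dd\Haus^2$. Thus $m^-=\sigma\otimes\Haus^2$ on $V\cong\Sph^3\times\Sph^2$, and $T(\omega)=\int_{\Sph^3}\big(\int_{L_{a,0}}\omega\big)\,\dd\sigma(a)$.

\smallskip
\noindent\underline{Step 2.} \emph{The measure $\sigma$ is integer valued.}
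Given an open set $U\subset\Sph^3$, choose a smooth $f\ge1$ with $\{f>1\}=U$ and let $\Psi(a,b):=f(a)\,n(a,b)\in\R^3$. This map takes $L_{a,0}$ to the positively oriented sphere of radius $f(a)$. By the theorems of Stokes and Fubini,
\[
  T(\Psi^*\omega)=\int_{\Sph^3}\left(\int_{\{|y|<f(a)\}}\dd\omega\right)\dd\sigma(a)=\int_{\R^3}\sigma(\{f>|y|\})\,\dd\omega(y).
\]
By \eqref{eq:T}, Lemma~\ref{lem:winding} applies to $T$, with $M$ the disjoint union of $L$ and of $\Sigma$ with its orientation reversed. Every $3$-form on $\R^3$ is exact, so $\sigma(\{f>|y|\})=W(y)\in\Z$ for almost every $y$. Letting $|y|\searrow1$ along such points gives $\sigma(U)\in\Z$.

In particular, every open ball around a point of $\spt\sigma$ has positive integer mass, and hence so does the point itself. The total mass is $g$, so $\sigma=\delta_{p_1}+\dots+\delta_{p_g}$ with $p_k\in S$.
\end{proof}

\subsection{Proof of the compactness theorems}

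\begin{proof}[Proof of Theorem~\ref{thm:legendrian}]
Combine Lemma~\ref{lem:hausdorff}, \eqref{eq:limit} and Lemma~\ref{lem:negative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about immersions is \eqref{eq:uniform}. For embeddings we use Theorem~\ref{thm:legendrian}. If $\Phi$ depends only on the underlying point of $\Sph^3$, then \eqref{eq:master} and \eqref{eq:proj} give \eqref{eq:measures}.

Next take $\Phi=\Theta\circ P_*$, with $\Theta$ continuous on $\bigwedge^2T\Grass$. By Section~\ref{sec:prelim}, the map $G_j$ has area measure $\mu_j$ and unit tangent $2$-vector $P_*\xi_j$, and each $P:L_{p,s}\to\Gamma_p$ is an orientation preserving isometry. Therefore \eqref{eq:master} gives \eqref{eq:cycles} when $\Theta$ ranges over $2$-forms, and \eqref{eq:varifolds} when $\Theta$ ranges over functions that are even on each fiber.
\end{proof}

\section{Minimizing sequences of immersions}\label{sec:immersed}

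Without \eqref{eq:sides}, the measure $m^+$ could a priori be shared between the two orientations of $S$. Winding numbers exclude this when the surfaces do not collapse.

\begin{proof}[Proof of Theorem~\ref{thm:immersed}]
We keep $p_0,r,S,L,m^\pm$ from the beginning of Section~\ref{sec:sphere}. Along a further subsequence, $\phi_j(\Sigma)$ converges in the Hausdorff distance to a compact set $X\subset S$.

Suppose first that $X=\{p\}$. We replace $S$ by $\{p\}$ and take $p_0=\dots=p_g=p$, so that \eqref{eq:measures} is clear. Write $\Lambda_j=(\phi_j,n_j)$ in $V\cong\Sph^3\times\Sph^2$. Contracting $\phi_j$ to $p$ along geodesics gives a homotopy from $\Lambda_j$ to $(p,n_j)$ whose volume is at most $C\AG(\phi_j)\sup\dist(\phi_j,p)\to0$. By Stokes' theorem, $(\Lambda_j)_\#\DBrack{\Sigma}-\deg(n_j)\DBrack{L_{p,0}}\weakto0$. In the positive orthonormal basis $u_i:=e_i\bar\phi_j$ of $T_{n_j}\Sph^2$ we have $\dd n_j(e_i)=-\kappa_iu_i-n_j\times u_i$. So $\det\dd n_j=1+\kappa_1\kappa_2$, and $\deg(n_j)=1-g$ by Gauss--Bonnet. This proves \eqref{eq:cycles}.

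From now on $\diam X>0$. By \eqref{eq:wsmall} there are $\eps_j\to0$ such that the sets $A_j:=\{w_j\le\eps_j\}$ satisfy $\mu_j^+(\Sigma\setminus A_j)\to0$.

\smallskip
\noindent\underline{Step 1.} \emph{$S$ is the only round sphere containing $X$.}
The complement of $B_j^\mp(x)$ is a closed ball of radius $t_j^\pm(x)+w_j(x)$ containing $\phi_j(\Sigma)$. Thus, with $c:=\frac18\diam X$ and $j$ large, on $A_j$ we have $t_j^\pm\ge2c$, and so $2c\le\beta_j\le\pi-2c$ by \eqref{eq:focal}. For $0<\eps<c$, Proposition~\ref{prop:key} with $h=\mathbf 1_{\{|t|>\eps\}}$ gives
\[
  \vol\{\dist(\cdot,\phi_j(\Sigma))>\eps\}\le\frac\pi2\,\mu_j^+(\Sigma)-2\eps\sin^2(c)\,\mu_j^+(A_j).
\]
By Fatou's lemma, $\vol\{\dist(\cdot,X)\le\eps\}\ge8\pi\eps\sin^2c$. Two distinct round spheres meet in a subset of a circle, whose $\eps$-neighborhood has volume $O(\eps^2)$. The claim follows.

\smallskip
\noindent\underline{Step 2.} \emph{The support of $m^+$.}
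Let $L':=L_{-p_0,\pi-r}$. It is disjoint from $L$ because $0<r<\pi$. Let $\tau$ be the orienting $2$-vector field of $L\cup L'$. If $y_j\in A_j$, then by \eqref{eq:shell} every accumulation point $(q,\rho)$ of $(q_j^+(y_j),t_j^+(y_j))$ satisfies $X\subset S_\rho(q)$. By Step 1 it is $(p_0,r)$ or $(-p_0,\pi-r)$.

Now $\Lambda(y)\in L_{q^+(y),t^+(y)}$ by definition, and $|\theta_i-t^+|\le w$ by \eqref{eq:focal}. Hence every accumulation point of $\xi_j(y_j)$ in $\bigwedge^2TV$ is a value of $\tau$. It follows that $m^+$ is supported in $L\cup L'$ and, using also Lemma~\ref{lem:planes}(ii), that
\begin{equation}\label{eq:limit-imm}
  \int_\Sigma\Phi(\xi_j)\,\dd\mu_j\longrightarrow\int_{L\cup L'}\Phi(\tau)\,\dd m^++\int_V\Phi(-\tau_0)\,\dd m^-
\end{equation}
for every continuous $\Phi$.

\smallskip
\noindent\underline{Step 3.} \emph{Only one orientation occurs.}
Choose $\chi\in C^\infty(V)$ equal to $1$ on $L$ and to $0$ on $L'$, and let
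\[
  \Psi(a,b):=\chi(a,b)\,\frac{a-\langle a,p_0\rangle p_0}{\sin r}\in p_0^\perp\cong\R^3 .
\]
This map sends $L$ isometrically onto the unit sphere, $L'$ to the origin, and each fiber of $\Pi$ into a line. So \eqref{eq:limit-imm} and Lemma~\ref{lem:winding}, applied to $u_j=\Lambda_j$, give
\[
  \int_L\langle\Psi^*\omega,\tau\rangle\,\dd m^+=\int_{\R^3}W\,\dd\omega
\]
with $W$ integer valued and compactly supported. The left side vanishes when $\omega$ is supported away from the unit sphere, so $W$ is constant on the unit ball and zero outside. By Stokes' theorem, $m^+\res L$ is an integer multiple of $\Haus^2\res L$. The same argument applies to $L'$.

As $m^+$ is nonnegative and has mass $4\pi$, it is the area measure of either $L$ or $L'$. Replacing $(p_0,r)$ by $(-p_0,\pi-r)$ if necessary, we may assume the former. Then $S=\Pi(\spt m^+)\subset X$, so $X=S$, and \eqref{eq:limit-imm} becomes \eqref{eq:limit}. Embeddedness was not used after \eqref{eq:limit}, so \eqref{eq:master} holds, and with it \eqref{eq:cycles}, \eqref{eq:varifolds} and \eqref{eq:measures}.
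\end{proof}

\end{document}
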